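\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\y}{\boldsymbol y}
\newcommand{\mc}{\mathcal}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Self-self-dual spaces and the cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Mukhin proved that a self-self-dual space of polynomials
carries a canonical non-degenerate 3-form, that these spaces are in
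bijection with the $G_2$-populations of the Gaudin model, and that each
such population is a copy of the $G_2$ flag variety. We give a short proof
of all three statements, using neither spinors nor populations of other
types. The main step is a formula for the divided Wronskian in terms of the
seven-dimensional cross product:
$W^\dagger(a,b,c)=a\,(b\times c)+b\,(c\times a)+c\,(a\times b)$.
\end{abstract}

\maketitle

\section{Introduction}

Eigenvectors of the Gaudin model of type $G_2$ are constructed from
solutions of the Bethe equation. The parameters of the model can be
recorded in two monic polynomials $T_1,T_2$, and the unknowns as the roots
of two polynomials $y_1,y_2$. The equation then reads
\[
\frac{y_1''}{y_1'}=\frac{(T_1y_2)'}{T_1y_2}\ \text{ at the roots of }y_1,
\qquad
\frac{y_2''}{y_2'}=\frac{(T_2y_1^3)'}{T_2y_1^3}\ \text{ at the roots of }y_2.
\]

Mukhin and Varchenko \cite{MV1} restated it in terms of Wronskians. A pair
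$\y=(y_1,y_2)\in(\Pb\C[x])^2$ is \emph{fertile} if the equations
\begin{equation}\label{fertile}
W(y_1,\tilde y_1)=T_1y_2,\qquad W(y_2,\tilde y_2)=T_2y_1^3
\end{equation}
have polynomial solutions $\tilde y_1,\tilde y_2$. The pairs
$(\tilde y_1,y_2)$ and $(y_1,\tilde y_2)$ are then the \emph{immediate
descendants} of $\y$ in the directions 1 and 2. Solutions of the Bethe
equation correspond to \emph{Bethe pairs}, that is, to fertile pairs which
are generic in the sense that
\begin{equation}\label{generic}
\gcd(y_1,T_1y_2)=\gcd(y_2,T_2y_1)=1.
\end{equation}
By \eqref{fertile}, this also excludes multiple roots of
$y_i$.\footnote{Coprimality of $y_i$ and $T_i$ is forced by the Bethe
equation. It is part of the definition in \cite{MV1} and is left implicit
in \cite{BM}.} Let $P^\circ$ be the set of pairs which can be reached from
a Bethe pair $\y$ by a chain of Bethe pairs, each an immediate descendant
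of the previous one. The closure $P$ of $P^\circ$ is the
\emph{$G_2$-population} of $\y$.

\medskip

Now let $V\subset\C[x]$ be a space of dimension 7, and let $U_k$ be the
monic greatest common divisor of all Wronskians of $k$ elements of $V$.
Assume that $V$ has no base points, that is, $U_1=1$. The
\emph{ramification polynomials} $T_1,\dots,T_6$ and the \emph{divided
Wronskians} of $V$ are defined by
\begin{equation}\label{U}
U_k=T_1^{k-1}T_2^{k-2}\cdots T_{k-1},\qquad
W^\dagger(a_1,\dots,a_k)=W(a_1,\dots,a_k)/U_k.
\end{equation}
The space $V$ is \emph{self-dual} if it equals the set of its divided
6-Wronskians. In that case the rule
\begin{equation}\label{B}
B\big(u,W^\dagger(a_1,\dots,a_6)\big)=W^\dagger(u,a_1,\dots,a_6)
\end{equation}
defines a non-degenerate symmetric form on $V$, see \cite[Section 6]{MV1}.
A self-dual space is \emph{self-self-dual} if the following two sets
coincide:
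\begin{align*}
\mc W&=\{W^\dagger(a,b,c)\mid a,b,c\text{ span an isotropic subspace of }V\},\\
\mc S&=\{f^2\mid f\in V\}.
\end{align*}

A skew-symmetric 3-form $w$ on $V$ is \emph{associated} to $B$ if
$\iota_uw\wedge\iota_vw\wedge w=B(u,v)\,\mathrm{vol}$ for some volume
form. Forms associated to a non-degenerate $B$ are called
\emph{non-degenerate}. Given $B$ and $w$, a full flag $F$ is
\emph{$G_2$-isotropic} if $F_{7-i}=F_i^\perp$ and
$F_3=\Ker w(F_1,\cdot,\cdot)$.

The main result of Borisov and Mukhin \cite{BM} consists of three
statements.
\begin{enumerate}
\item[(A)] A self-self-dual space has a unique skew-symmetric 3-form $w$
such that $w(a,b,c)=B(f,f)$ whenever $a,b,c$ span an isotropic subspace and
$W^\dagger(a,b,c)=f^2$. This form is associated to $B$, and its stabilizer
in $SO(V)$ is the group $G_2$.
\item[(B)] Taking the span of the first coordinates is a bijection from the
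$G_2$-populations for $T_1,T_2$ to the self-self-dual spaces with
ramification polynomials $T_1,T_2,T_1,T_1,T_2,T_1$.
\item[(C)] The map $F\mapsto(F_1,W^\dagger(F_2))$ is an isomorphism from
the variety of $G_2$-isotropic flags of such a space onto the corresponding
population. Both are isomorphic to the flag variety of $G_2$.
\end{enumerate}
We reprove them in Theorems \ref{form} and \ref{pop}.

\medskip

In \cite{BM} the form $w$ is obtained from the spinor embedding of the
isotropic Grassmannian, and (B) from a dimension count inside a population
of type $C_3$. Populations were identified with flag varieties for all
simple Lie algebras by Mukhin and Varchenko \cite{MV2}, see also Frenkel
\cite{F}, through a study of gauge equivalent Miura opers. That theorem
gives the isomorphism with the flag variety in (C), but not (A) or (B). Lu
and Mukhin \cite{LM}, building on \cite{BM}, relate self-self-dual spaces
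to opers and to the spectrum of the Gaudin model.

Our method is to write the polynomials of $V$ as the first row of a single
$G_2$-valued function $\Psi(x)$. Divided Wronskians become minors of
$\Psi$. This yields the formula in the abstract, and (A) follows by
evaluating it on one triple. Statements (B) and (C) then rest on the fact
that $G_2$ is generated by its two maximal standard parabolic subgroups.
We need no Clifford algebra, Lefschetz theorem, Riccati equation or gauge
transformation, and no earlier result on populations.

Several ingredients are borrowed. Up to conventions, $\Psi$ is a
fundamental solution of the Miura oper of \cite{DS,MV2,F}, and the relation
between descendants and root subgroups is found in \cite{MV2,F}. For
Wronskians as minors in type $A$ see \cite{GS}. The scalar operator of
Section \ref{operator} and the use of its invariance under reproduction
come from \cite{MV1,BM}. The normalization of the forms and the comparison
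of extreme orders in Proposition \ref{converse} are taken from \cite{BM}.
The first row of $\Psi$ is a superhorizontal curve of the kind studied by
Bryant \cite{Br}. What we add is the cross product formula and the
deduction of (A)--(C) from it and from $\Psi$.

\medskip

Section \ref{group} contains the standard facts on $G_2$ that we use.
Section \ref{operator} constructs $\Psi$. Statement (A) is proved in
Section \ref{spaces}, and statements (B) and (C) in Section
\ref{populations}.

\section{The group $G_2$}\label{group}

In this section we fix a matrix model of $G_2$ and describe the orbits
which appear later.

\subsection{Forms and the cross product}
Let $e_1,\dots,e_7$ be the standard basis of $\C^7$ and $\ep_1,\dots,\ep_7$
the dual basis. Write $\ep_{ij\dots}=\ep_i\wedge\ep_j\wedge\cdots$, and let
$e_{ij}$ be the matrix units. Put
\begin{gather*}
B_0(e_i,e_j)=(-1)^{i+1}\delta_{i+j,8},\qquad
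4w_0=\ep_{147}+\ep_{246}-\ep_{345}-\ep_{156}-2\ep_{237},\\
h(s,t)=\operatorname{diag}(s,\ t/s,\ s^2/t,\ 1,\ t/s^2,\ s/t,\ 1/s),\\
E_1=e_{12}+e_{34}+e_{45}+e_{67},\qquad E_2=e_{23}+e_{56}.
\end{gather*}
Let $G$ be the stabilizer of $w_0$ in $SL_7$ and $\mathfrak g$ its Lie
algebra.

\begin{lem}\label{model}
We have $h(s,t)\in G$ and $E_1,E_2\in\mathfrak g$. The form $w_0$ is
associated to $B_0$. In particular, $G\subset SO(B_0)$.
\end{lem}
\begin{proof}
Each monomial of $w_0$ is fixed by $h(s,t)$. Up to sign, $E_1$ sends $4w_0$
to
\[
(\ep_{247}+\ep_{157})+(\ep_{256}+\ep_{247})-(\ep_{256}+\ep_{157})
-2\ep_{247}=0,
\]
and $E_2$ sends it to $\ep_{346}-\ep_{346}=0$. Write
$\iota_uw_0\wedge\iota_vw_0\wedge w_0=b(u,v)\,\ep_{1\dots7}$. Invariance
under $h(s,t)$ gives $b(e_i,e_j)=0$ for $i+j\ne8$. Invariance under
$E_1+E_2$ gives $b(e_i,e_{8-i})=-b(e_{i+1},e_{7-i})$. So $b$ is a multiple
of $B_0$. Finally, $b(e_4,e_4)\ne0$ because
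$4\iota_{e_4}w_0=-\ep_{17}-\ep_{26}+\ep_{35}$ has non-zero cube.
\end{proof}

We use Engel's classical description of $G_2$: the stabilizer in $SL_7$ of
a non-degenerate 3-form is a connected simple group of type $G_2$, acting
irreducibly on $\C^7$. See \cite{E}, or \cite[Section 3 and Appendix A]{An}
for a modern account. We need it only for the form $w_0$.

Define a $G$-equivariant cross product by $B_0(a\times b,c)=-2w_0(a,b,c)$.
Then
\[
\ep_1(b\times c)=-2w_0(b,c,e_7)=(\ep_{23}-\tfrac12\ep_{14})(b,c).
\]
Taking the exterior product with $\ep_1$, we obtain
\begin{equation}\label{key}
\ep_{123}(a,b,c)=\ep_1(a)\ep_1(b\times c)+\ep_1(b)\ep_1(c\times a)
+\ep_1(c)\ep_1(a\times b).
\end{equation}

\subsection{Orbits and minors}
The matrices $h(s,t)$ form a maximal torus $H$ of $G$, and the weights of
the $e_i$ with $i\ne4$ are the six short roots. The ratios of consecutive
weights are $s^2/t$ and $t^2/s^3$. They form a system of simple roots, with
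fundamental weights $s$ and $t$. Thus positive root subgroups are upper
triangular, negative ones are lower triangular, and $e_1$ and
$e_1\wedge e_2$ are highest vectors of the two fundamental weights.

Let $P_1\subset G$ be the stabilizer of the plane $\langle e_1,e_2\rangle$
and $P_2\subset G$ the stabilizer of the line $\langle e_1\rangle$. These
are the two maximal standard parabolic subgroups. They are connected, have
codimension 5 and generate $G$. Their intersection is the Borel subgroup
$B_+$ of upper triangular elements, and $P_i/B_+\cong\Pb^1$.

Denote by $\Delta_k$ the upper left $k\times k$ minor of a matrix.

\begin{lem}\label{orbits}\
\begin{enumerate}
\item[(a)] The $P_1$-orbit of $\langle e_1\rangle$ is the set of lines in
$\langle e_1,e_2\rangle$. The $P_2$-orbit of $\langle e_1,e_2\rangle$ is
the set of planes between $\langle e_1\rangle$ and
$\langle e_1,e_2,e_3\rangle$.
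\item[(b)] The $G_2$-isotropic flags form the $G$-orbit of the coordinate
flag. This orbit is isomorphic to $G/B_+$.
\item[(c)] The $G$-orbit of $\langle e_4\rangle$ is dense in $\Pb^6$.
\item[(d)] On $G$ we have
$(\Delta_3,\dots,\Delta_7)=(\Delta_1^2,\Delta_1^2,\Delta_2,\Delta_1,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The group $P_2$ preserves
$\Ker w_0(e_1,\cdot,\cdot)=\langle e_1,e_2,e_3\rangle$. So each orbit is a
copy of $P_i/B_+$ inside the stated projective line, and fills it.

(b) The orbit $G/P_2$ of $\langle e_1\rangle$ is closed of dimension 5, so
it is the whole quadric of isotropic lines. A $G_2$-isotropic flag is
determined by $F_1$ and $F_2$, and (a) finishes the proof.

(c) The space $\mathfrak ge_4$ contains $E_1e_4=e_3$. It is stable under
the normalizer of $H$, which permutes the short roots transitively. Hence
it contains all $e_i$ with $i\ne4$, and the orbit is open.

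(d) The identities hold on $H$. Hence they hold on the dense set of
products $n_-hn_+$, where $h\in H$ and $n_-,n_+\in G$ are lower and upper
unitriangular.
\end{proof}

\section{The differential operator of a pair}\label{operator}

In this section we attach an operator of order 7 to an arbitrary pair and
solve it by a $G$-valued function. We write $f\doteq g$ for equality up to
a non-zero constant factor.

We use Jacobi's identity for Wronskians, see \cite[Appendix]{MV1}: if $W_i$
is the Wronskian of $u_1,\dots,u_n$ with $u_i$ omitted, then
\begin{equation}\label{jacobi}
W(W_1,\dots,W_k)=\pm W(u_{k+1},\dots,u_n)\,W(u_1,\dots,u_n)^{k-1}.
\end{equation}
For $n=3$, $k=2$ it reads $W(W(a,b),W(a,c))=a\,W(a,b,c)$.

\subsection{The scalar operator}
Fix monic polynomials $T_1,T_2$. Set $T_3=T_4=T_6=T_1$ and $T_5=T_2$, and
define $U_k$ by \eqref{U}, with $U_0=1$. Given a pair $\y=(y_1,y_2)$ of
non-zero holomorphic functions on a disc, put
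\begin{gather*}
(y_0,\dots,y_7)=(1,y_1,y_2,y_1^2,y_1^2,y_2,y_1,1),\qquad
R_k=\frac{U_ky_k}{U_{k-1}y_{k-1}},\\
D_{\y}=(\pa-R_7'/R_7)\cdots(\pa-R_2'/R_2)(\pa-R_1'/R_1).
\end{gather*}
Rescaling $y_1$ and $y_2$ does not change $D_{\y}$.

\begin{lem}\label{factor}
If $W(u_1,\dots,u_k)\doteq U_ky_k$ for $k=1,\dots,7$, then $u_1,\dots,u_7$
is a basis of $\Ker D_{\y}$.
\end{lem}
\begin{proof}
Let $L_k$ be the product of the $k$ rightmost factors of $D_{\y}$. Suppose
that $L_{k-1}$ kills $u_1,\dots,u_{k-1}$. Being monic, it is the operator
$u\mapsto W(u_1,\dots,u_{k-1},u)/W(u_1,\dots,u_{k-1})$. Hence
$L_{k-1}u_k\doteq R_k$, and $L_k$ kills $u_1,\dots,u_k$.
\end{proof}

\subsection{The matrix solution}
Let $\y$ be a pair of polynomials without zeros in a disc with center
$x_0$, and put $h=h(y_1,y_2)$. On this disc define $\Psi$ by
\[
\Psi'=(h'h^{-1}+T_1E_1+T_2E_2)\,\Psi,\qquad \Psi(x_0)=h(x_0).
\]
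The coefficient matrix lies in the Lie algebra of $B_+$. Hence $\Psi$ takes
values in $B_+\subset G$, and its diagonal is $h$. For $a\in\C^7$ and
$g\in G$ define functions of $x$ by
\[
\bar a=\ep_1(\Psi a),\qquad
Y(g)=(Y_1(g),Y_2(g))=(\Delta_1(\Psi g),\Delta_2(\Psi g)).
\]
Note that $Y(1)=\y$.

\begin{prop}\label{frame}\
\begin{enumerate}
\item[(a)] $W(\bar a_1,\dots,\bar a_k)=
U_k\,\ep_{1\dots k}(\Psi a_1,\dots,\Psi a_k)$.
\item[(b)] The map $a\mapsto\bar a$ is an isomorphism $\C^7\to\Ker D_{\y}$,
and $D_{Y(g)}=D_{\y}$ for all $g\in G$.
\item[(c)] Fix $g\in G$ and put $u_j=\overline{ge_j}$. The functions
$\tilde Y_1=u_2$ and $\tilde Y_2=W(u_1,u_3)/T_1$ solve \eqref{fertile} for
the pair $Y(g)$. Up to scalars, $Y(gP_i)$ is the set of pairs obtained from
$Y(g)$ by replacing $Y_i(g)$ with a non-zero linear combination of $Y_i(g)$
and $\tilde Y_i$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The rows $\psi_i$ of $\Psi$ satisfy
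$\psi_i'=(h_{ii}'/h_{ii})\psi_i+T_i\psi_{i+1}$. So $\psi_1^{(j)}$ equals
$T_1\cdots T_j\,\psi_{j+1}$ plus a combination of $\psi_1,\dots,\psi_j$.
Therefore
$\psi_1\wedge\psi_1'\wedge\dots\wedge\psi_1^{(k-1)}
=U_k\,\psi_1\wedge\dots\wedge\psi_k$.

(b) By (a), the functions $u_j=\overline{ge_j}$ satisfy
$W(u_1,\dots,u_k)=U_k\Delta_k(\Psi g)$. For $g=1$ this is $U_ky_k$, and
Lemma \ref{factor} gives the isomorphism. So for every $g$ the $u_j$ form a
basis of $\Ker D_{\y}$, and their Wronskians are non-zero. By Lemmas
\ref{orbits}(d) and \ref{factor} they also form a basis of
$\Ker D_{Y(g)}$. Both operators are monic of order 7, so they are equal.

(c) We have $Y(g)=(u_1,W(u_1,u_2)/T_1)$, which gives the first equation.
The second one is
\[
W(Y_2(g),\tilde Y_2)=T_1^{-2}u_1W(u_1,u_2,u_3)=T_2u_1\Delta_3(\Psi g)
=T_2u_1^3.
\]
The description of $Y(gP_i)$ follows from Lemma \ref{orbits}(a).
\end{proof}

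\begin{defn}
A 7-dimensional space of polynomials $V$ without base points is a
\emph{$G_2$-space} if its ramification polynomials have the form
$T_1,T_2,T_1,T_1,T_2,T_1$ and $V=\Ker D_{\y}$ for some pair $\y$ of
non-zero polynomials.
\end{defn}

For a $G_2$-space $V$ we choose $\y$ and $\Psi$ and identify $\C^7$ with
$V$ by $a\mapsto\bar a$. We write $v_i=\bar e_i$. Then $G$ acts on $V$, and
\begin{equation}\label{minor}
a(x)=\ep_1(\Psi(x)a),\qquad
W^\dagger(a_1,\dots,a_k)=\ep_{1\dots k}(\Psi a_1,\dots,\Psi a_k).
\end{equation}

\section{Self-self-dual spaces}\label{spaces}

In this section we prove that the self-self-dual spaces are exactly the
$G_2$-spaces, and we identify their 3-form.

\subsection{Squares and orders of vanishing}
The variety $IG(3,V)$ of isotropic 3-subspaces of a self-dual space $V$ is
irreducible of dimension 6.

\begin{lem}\label{inclusion}
Let $V$ be self-dual. If $\mc W\subset\mc S$, or if $f^2\in\mc W$ for a
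dense set of $f\in V$, then $V$ is self-self-dual.
\end{lem}
\begin{proof}
The sets $\Pb\mc W$ and $\Pb\mc S$ are linear projections of the Pl\"ucker
image of $IG(3,V)$ and of the Veronese image of $\Pb V$. The centers of
projection miss these varieties, since independent polynomials have
non-zero Wronskian and a non-zero polynomial has non-zero square. So the
projections are finite, and $\Pb\mc W$, $\Pb\mc S$ are irreducible
projective varieties of dimension 6. Either hypothesis gives an inclusion
between them, hence equality.
\end{proof}

\begin{prop}\label{converse}
Every self-self-dual space is a $G_2$-space.
\end{prop}
\begin{proof}
Fix any $z\in\C$ and a basis $u_1,\dots,u_7$ of $V$ with orders of
vanishing $0=n_1<\dots<n_7$ at $z$. Every $k$-subspace has a basis with
orders $n_{i_1}<\dots<n_{i_k}$. By the Vandermonde formula, its Wronskian
has order $\sum_jn_{i_j}-\binom k2$. Hence its divided Wronskian has order
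$\sum_j(n_{i_j}-n_j)$, and
\[
\ord_zT_i=n_{i+1}-n_i-1.
\]
Put $F_k=\langle u_{8-k},\dots,u_7\rangle$ and $p_k=W^\dagger(F_k)$.

Let $u_i^*\in V$ be the divided Wronskian of the basis with $u_i$ omitted.
Its order is $n_7-n_i$. It follows that $n_7-n_i=n_{8-i}$ and that
$F_k=\langle u_1^*,\dots,u_k^*\rangle$. Since $B(u_j,u_i^*)=0$ for
$i\ne j$, the space $F_3$ is isotropic. Since $z$ is arbitrary,
$T_i=T_{7-i}$. The polynomial $T_i$ enters $U_k$ with exponent
$\max(k-i,0)$, and enters $U_{7-k}U_7^{k-1}/U_6^k$ with exponent
$\max(k-(7-i),0)$. So these two products are equal, and \eqref{jacobi}
gives
\[
p_k\doteq W^\dagger(u_1^*,\dots,u_k^*)\doteq
W^\dagger(u_{k+1},\dots,u_7)\doteq p_{7-k}.
\]

Among the non-zero elements of $\mc W$, the highest order at $z$ is
attained by $p_3$. In $\mc S$ it is attained only by multiples of $p_1^2$.
As $\mc W=\mc S$, we get $p_3\doteq p_1^2$ and
\[
n_5+n_6+n_7-n_2-n_3=2n_7.
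\]
Substituting $n_6=n_7-n_2$ and $n_5=2n_4-n_3$ gives $n_4-n_3=n_2-n_1$. This
holds at every $z$, so $T_3=T_1$. Finally, Lemma \ref{factor} applied to
$u_7,\dots,u_1$ shows that $V=\Ker D_{(p_1,p_2)}$.
\end{proof}

\subsection{The 3-form and the Wronskian formula}

\begin{theorem}\label{form}
A space $V$ is self-self-dual if and only if it is a $G_2$-space. For such
a space $B=B_0$, and for all $a,b,c\in V$ we have the identity of
polynomials
\begin{equation}\label{cross}
W^\dagger(a,b,c)=a\,(b\times c)+b\,(c\times a)+c\,(a\times b).
\end{equation}
Moreover, $w=w_0$ is the unique skew-symmetric 3-form such that
\begin{equation}\label{w}
w(a,b,c)=B(f,f)
\end{equation}
whenever $a,b,c$ span an isotropic subspace and $W^\dagger(a,b,c)=f^2$. In
particular, $w$ is associated to $B$, and its stabilizer in $SO(V)$ is
$G\cong G_2$.
\end{theorem}
\begin{proof}
By Proposition \ref{converse} we may assume that $V$ is a $G_2$-space.

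Given $a_1,\dots,a_6\in V$, define $v\in V$ by
$B_0(u,v)=\det(u,a_1,\dots,a_6)$ for all $u$. Every $v$ arises in this way.
Take $u=\Psi(x)^{-1}e_7$. Since $\Psi(x)\in SO(B_0)$, formula \eqref{minor}
gives
\[
v(x)=B_0(e_7,\Psi v)=\det(e_7,\Psi a_1,\dots,\Psi a_6)
=W^\dagger(a_1,\dots,a_6)(x).
\]
So $V$ is self-dual. By \eqref{minor}, the divided 7-Wronskian is the
determinant, so \eqref{B} gives $B=B_0$.

Identity \eqref{cross} is \eqref{key} applied to $\Psi a,\Psi b,\Psi c$,
because $\Psi(x)\in G$ preserves the cross product.

We evaluate it on the isotropic triple $v_1,v_5,v_6$. We have
\[
v_5\times v_6=\tfrac12v_7,\qquad v_6\times v_1=\tfrac12v_3,\qquad
v_1\times v_5=-\tfrac12v_2.
\]
The covector $\ep_1$ is isotropic, hence so is the first row of $\Psi$:
\[
2v_1v_7-2v_2v_6+2v_3v_5-v_4^2=0.
\]
For any $g\in G$ the same relations hold for the polynomials $gv_i$, which
form the first row of $\Psi g$. Thus for $f=\frac12gv_4$ we obtain
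\begin{equation}\label{156}
W^\dagger(gv_1,gv_5,gv_6)=f^2,\qquad
w_0(gv_1,gv_5,gv_6)=-\tfrac14=B(f,f).
\end{equation}
By Lemma \ref{orbits}(c), the multiples of such $f$ are dense in $V$. So
$V$ is self-self-dual by Lemma \ref{inclusion}.

The $G$-orbit of $\langle v_1,v_5,v_6\rangle$ has a 6-dimensional image in
$\Pb\mc S$, so it is open and dense in $IG(3,V)$. Both sides of \eqref{w}
are homogeneous of degree 1 in $a\wedge b\wedge c$. They are also
continuous, since $f^2$ determines $\pm f$ continuously. Hence \eqref{156}
implies that $w_0$ satisfies \eqref{w} on all isotropic triples. Uniqueness
holds because the products $a\wedge b\wedge c$ of isotropic triples span
the irreducible $SO(V)$-module $\Lambda^3V$. The last assertion follows
from Lemma \ref{model}.
\end{proof}

\begin{rem}
Two other forms of the definition appear in \cite{BM}. The abstract asks
that $\mc W\subset\mc S$. Section 4 asks that for generic $f$ there be
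$U\in IG(3,V)$ with $U\perp f$ and $W^\dagger(U)\doteq f^2$. Both are
equivalent to $\mc W=\mc S$, by Lemma \ref{inclusion} and \eqref{156}.
\end{rem}

\begin{example}
For $T_1=T_2=1$, $\y=(1,1)$ and $x_0=0$ we get $\Psi=\exp x(E_1+E_2)$ and
$v_k=x^{k-1}/(k-1)!$. Here $W(v_1,v_5,v_6)=x^6/144=(v_4/2)^2$, in agreement
with \eqref{156}.
\end{example}

\section{$G_2$-populations}\label{populations}

In this section we pass from Bethe pairs to $G_2$-spaces and back.

\subsection{The space of a Bethe pair}

\begin{prop}\label{poly}
If $\y$ is a Bethe pair for $T_1,T_2$, then $\Ker D_{\y}$ is a $G_2$-space
with ramification polynomials $T_1,T_2,T_1,T_1,T_2,T_1$.
\end{prop}
\begin{proof}
A solution $\tilde y_i$ of \eqref{fertile} is unique up to adding a
multiple of $y_i$. So by Proposition \ref{frame}(b),(c), the pairs $\y$,
$(\tilde y_1,y_2)$ and $(y_1,\tilde y_2)$ have the same operator $D$.

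Let $z\in\C$. In one of these three pairs neither coordinate vanishes at
$z$. Indeed, if $y_1(z)=0$, then $T_1(z)y_2(z)\ne0$ by \eqref{generic}, and
hence $\tilde y_1(z)\ne0$ by \eqref{fertile}. The case $y_2(z)=0$ is
treated in the same way. Apply Proposition \ref{frame} to that pair on a
disc around $z$. It shows that $D$ has seven independent holomorphic
solutions near $z$. It also shows that the Wronskian of any $k$ solutions
is $U_k$ times a holomorphic function, and that for some $k$ solutions this
function does not vanish at $z$.

Since $\C$ is simply connected, all solutions are entire. They are also
rational. Indeed, if $f$ is meromorphic on $\C$ and
$(\pa-R_k'/R_k)f=R_k(f/R_k)'$ is rational, then $f/R_k$ is a single-valued
primitive of a rational function, so $f$ is rational; apply this to the
seven factors of $D$ in turn. Thus $\Ker D$ consists of polynomials. By the
previous paragraph, the greatest common divisor of its $k$-Wronskians is
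$U_k$ for $k=1,\dots,7$.
\end{proof}

\subsection{The pairs of a $G_2$-space}
Let $V$ be a $G_2$-space and $\mc F(V)\cong G/B_+$ the variety of its
$G_2$-isotropic flags. By Theorem \ref{form}, the set $\mc F(V)$ depends
only on $V$, and not on the choice of $\y$ and $\Psi$. From now on we view
\[
Y(g)=(gv_1,\,W^\dagger(gv_1,gv_2))
\]
as a point of $(\Pb\C[x]_{\le d})^2$ for a fixed large $d$. By Proposition
\ref{frame}(c), every $Y(g)$ is fertile, and $Y(gP_i)$ is the projective
line formed by $Y(g)$ and its immediate descendants in the direction $i$.

\begin{lem}\label{embed}
The map $F\mapsto(F_1,W^\dagger(F_2))$ is a closed embedding of $\mc F(V)$
with image $Y(G)$.
\end{lem}
\begin{proof}
The image is $Y(G)$ by Lemma \ref{orbits}(b). Since $P_1\cap P_2=B_+$, the
variety $\mc F(V)$ is embedded in the variety of all partial flags
$F_1\subset F_2$, which is the projectivization of the vector bundle
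$F_1\otimes V/F_1$ over $\Pb V$. The divided Wronskian maps this bundle to
the trivial bundle with fiber $\C[x]_{\le d}$. It is injective on each
fiber, so its projectivization is a closed embedding.
\end{proof}

\begin{lem}\label{exists}
The set $Y(G)$ contains a Bethe pair.
\end{lem}
\begin{proof}
For $k=1,2$ consider the hypersurface
\[
Z_k=\{(g,z)\in G\times\C\mid Y_k(g)(z)=0\}.
\]
We claim that it contains no set $G\times\{z\}$. Let $M\subset\Lambda^kV$
be the $G$-submodule generated by $v_1\wedge\dots\wedge v_k$, and let $M'$
be an invariant complement. The weight of $v_1\wedge\dots\wedge v_k$ occurs
only once in $\Lambda^kV$. So $\ep_{1\dots k}$ vanishes on $M'$, and by
\eqref{minor} so does $W^\dagger$. Hence the polynomials $Y_k(g)$ span
$W^\dagger(\Lambda^kV)$. By the definition of $U_k$ they have no common
root, which proves the claim.

Under right multiplication $Z_1$ is stable under $P_2$, and $Z_2$ under
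$P_1$. These groups are connected, so they preserve each irreducible
component. A common component of $Z_1$ and $Z_2$ would therefore be stable
under $G$, contrary to the claim. Thus $\dim(Z_1\cap Z_2)<\dim G$, and for
generic $g$ the polynomials $Y_1(g)$ and $Y_2(g)$ are coprime. By the
claim, for generic $g$ they also do not vanish at the roots of $T_1T_2$.
Then $Y(g)$ satisfies \eqref{generic}.
\end{proof}

\subsection{Populations and flags}

\begin{theorem}\label{pop}
Let $P$ be a $G_2$-population for $T_1,T_2$. The first coordinates of its
pairs span a self-self-dual space $V$, and $F\mapsto(F_1,W^\dagger(F_2))$
is an isomorphism from $\mc F(V)\cong G/B_+$ onto $P$. The map $P\mapsto V$
is a bijection from the $G_2$-populations for $T_1,T_2$ to the
self-self-dual spaces with ramification polynomials
$T_1,T_2,T_1,T_1,T_2,T_1$.
\end{theorem}
\begin{proof}
Let $P$ be the population of a Bethe pair $\y$ and put $V=\Ker D_{\y}$. By
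Proposition \ref{poly} and Theorem \ref{form}, this space is self-self-dual
with the required ramification. Construct $Y$ from $\y$. The set $Y(G)$ is
closed, contains $\y$, and contains the immediate descendants of its
points. So $P\subset Y(G)$.

Let $X=Y^{-1}(P^\circ)$, so that $1\in X$, and let $g\in X$. A point of the
line $Y(gP_1)$ is a Bethe pair unless its first coordinate vanishes at a
root of $T_1Y_2(g)$. Each root excludes only one point, because $Y_1(g)$
does not vanish there. The same applies to $Y(gP_2)$, with the second
coordinate and the roots of $T_2Y_1(g)$. So all but finitely many points of
$Y(gP_i)$ lie in $P^\circ$. Since $P_i$ is irreducible, we get
$gP_i\subset\overline X$. Thus $XP_i\subset\overline X$, and so
$\overline XP_i\subset\overline X$, for $i=1,2$. As $P_1$ and $P_2$
generate $G$, we conclude that $\overline X=G$ and $P=Y(G)$.

The first coordinates $gv_1$ span the irreducible module $V$, and Lemma
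\ref{embed} gives the isomorphism. It also shows that $V$ determines $P$,
so $P\mapsto V$ is injective.

Conversely, let $V$ be self-self-dual with the given ramification
polynomials. It is a $G_2$-space by Proposition \ref{converse}. Lemma
\ref{exists} provides a Bethe pair $Y(g)$, and $\Ker D_{Y(g)}=V$ by
Proposition \ref{frame}(b). So $V$ corresponds to the population of $Y(g)$.
\end{proof}

\end{document}
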